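\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{redthm}{Reduction Theorem}[section]
\theoremstyle{definition}
\newtheorem{NB}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\f}{\varphi}
\newcommand{\w}{\wedge}
\newcommand{\eps}{\varepsilon}
\newcommand{\hook}{\lrcorner\,}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\sym}{\mathcal{S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Skew torsion on manifolds with holonomy $G_2$]
{Parallel spinors with skew torsion on manifolds with holonomy $G_2$}
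\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agricola, Chiossi and Fino found a solvmanifold with holonomy $G_2$ that
carries parallel spinors for connections with non-zero skew torsion, and listed
them under an eleven-term Ansatz for the torsion. We drop the Ansatz and find
all local solutions whose torsion is invariant under the nilradical. They form
a family depending on an arbitrary function, together with two projective
planes. The other two solvmanifolds with holonomy $G_2$ in their list have no
such solution with non-zero torsion. We then assume no symmetry, but require
that the $1$-form pairing the spinor with the Levi-Civita parallel one be
hypersurface-orthogonal. A complete manifold with holonomy $G_2$ has a local
solution of this kind with non-zero torsion if and only if it is covered by the
Bryant--Salamon manifold $S^3\times\R^4$.
\end{abstract}

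\maketitle

\section{Introduction}\noindent
A unit spinor on a Riemannian $7$-manifold defines a $G_2$ structure. If the
spinor is parallel for the Levi-Civita connection, the metric is Ricci-flat and
has holonomy in $G_2$. If it is parallel for a connection with skew torsion,
\begin{equation}\label{eq:main}
\nabla^T_X\psi\ :=\ \nabla_X\psi+(X\hook T)\cdot\psi\ =\ 0,\qquad T\in\Lambda^3,
\end{equation}
one obtains the non-integrable geometries of Friedrich and Ivanov \cite{FI},
which describe supersymmetric string backgrounds with flux. Agricola, Chiossi
and Fino \cite{ACF} asked how far the two situations can coexist.\smallbreak

\textbf{Question.} {\it Can a metric with a Levi-Civita parallel spinor admit a
solution of \eqref{eq:main} with $T\neq0$? Can such a solution be deformed,
through solutions, to the one with $T=0$?}\smallbreak

\noindent
On a compact manifold the answer is negative when $dT$ acts non-positively on
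spinors \cite{AF}. In \cite{ACF} six incomplete metrics from \cite{CF,GLPS} are
examined. Each has a nilpotent group $N$ of isometries with orbits of
codimension one, and those numbered (2), (4), (6) have holonomy equal to $G_2$.
The torsion is sought in the span $\Lambda^3_{11}$ of $11$ of the $35$ simple
$3$-forms. The main result is the following.

\begin{thm*}[{\cite[Theorem 4.1]{ACF}}]
On Example $(2)$, the solutions of \eqref{eq:main} with $T\in\Lambda^3_{11}$ are
a projective line through the parallel spinor and six isolated ones.
\end{thm*}

Here we allow all $35$ components, each an arbitrary function of the coordinate
$t$ transverse to the $N$-orbits. The spinor is unrestricted and need only be
defined locally. Theorem \ref{thm:main} gives the complete list for Example
(2). The projective line lies in a family that depends on an arbitrary function
of $t$, and the six isolated solutions lie on two projective planes. Examples
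(4) and (6) admit only $T=0$ (Theorem \ref{thm:rigid}).

In the last section we drop symmetry altogether. A spinor, paired with the
parallel one, gives a $1$-form $W$, and along the projective line of \cite{ACF}
one has $W\w dW=0$. We find all solutions with this property on the three
solvmanifolds (Theorem \ref{thm:solv}). We also determine all \emph{complete}
manifolds with holonomy $G_2$ that have such a solution with $T\neq0$ on some
open set. Up to coverings and scale there is exactly one, the spinor bundle of
$S^3$ with the metric of Bryant and Salamon \cite{BS} (Theorem
\ref{thm:complete}). In particular, a line of solutions like the one in
\cite{ACF} never occurs on a compact manifold with holonomy $G_2$, even locally
(Corollary \ref{cor:line}).

The device of rotating a parallel spinor by a radial angle is used by Ivey and
Karigiannis \cite{IK} for the isometric flow, and invariant $G_2$ structures
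with skew torsion on $S^3\times\R^4$ are studied by Fino and Fowdar \cite{FF}.
The existence half of Theorem \ref{thm:complete} is implicit in these papers.
The closest precedent for the uniqueness half is due to Conti and Madsen
\cite{CM}. They characterise the same metric among those arising from $SO(3)$
structures with invariant intrinsic torsion, which are locally homogeneous. We
assume neither an $SO(3)$ structure nor homogeneity.

We do not classify the solutions for which $T$ is not invariant and
$W\w dW\neq0$. In particular, we do not decide whether a compact manifold with
holonomy $G_2$ can have any solution with $T\neq0$.

\section{General set-up}

\subsection{Spinors and skew torsion}
Let $(M,g)$ be a connected $7$-manifold with a parallel $G_2$ form $\f$, and put
$\lan X\times Y,Z\ran=\f(X,Y,Z)$. Vectors and covectors are identified. We use
the octonionic model of real spinors (cf.\ \cite{Gr}): the spinor bundle is
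$\R\oplus TM$, the spinor $1$ is parallel, and
\[
X\cdot(f+W)\ =\ -\lan X,W\ran+fX+X\times W .
\]
A unit spinor $\psi$ defines a cross product $\times_\psi$, with $3$-form
$\f_\psi$, an endomorphism $S$ and a $2$-form $\beta$ by
\begin{gather*}
X\cdot Y\cdot\psi=(X\times_\psi Y)\cdot\psi-\lan X,Y\ran\psi,\qquad
\nabla_X\psi=S(X)\cdot\psi,\\
\beta(X,Y)=\lan SX,Y\ran-\lan SY,X\ran .
\end{gather*}
We call $\psi$ a \emph{solution} if \eqref{eq:main} holds for some $T$. An
endomorphism $A$ acts on forms as the derivation
$A_*\alpha=\alpha(A\cdot,\cdot,\ldots)+\alpha(\cdot,A\cdot,\ldots)+\cdots$.

\begin{lem}[\cite{FI}, see also \cite{ACFH}]\label{lem:FI}
A unit spinor is a solution if and only if $\beta=\vartheta\hook\f_\psi$ for
some vector field $\vartheta$. The torsion is then unique:
\begin{equation}\label{eq:T}
T\ =\ -\tfrac1{18}\,(6S+3S^t-\tr S)_*\,\f_\psi .
\end{equation}
\end{lem}
\begin{proof}
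Equation \eqref{eq:main} reads $S=-\Theta(T)$, where
$\Theta(T)X=\sum_{j<k}T(X,e_j,e_k)\,e_j\times_\psi e_k$. The map $\Theta$ is
$G_2$-equivariant on $\Lambda^3\cong\R\oplus\sym^2_0\R^7\oplus\R^7$. Testing one
element of each summand shows that $\Theta(A_*\f_\psi)$ is $9A$, $2A$ or $6A$
when $A$ is, respectively, scalar, symmetric and traceless, or of the form
$\vartheta\times_\psi$.
\end{proof}

The trace of $S$, its traceless symmetric part and $\vartheta$ are the
Fern\'andez--Gray components of $\f_\psi$ in $\R$, $\sym^2_0\R^7$ and $\R^7$.
Up to a constant factor, $\vartheta$ is the Lee form.

Ricci-flat metrics are real analytic \cite{DK}. So if $M$ has holonomy $G_2$,
no open subset is flat or carries a non-zero parallel vector field.

\begin{lem}\label{lem:one}
If $M$ has holonomy $G_2$, then for any $T$ the $\nabla^T$-parallel spinors on a
connected open set form a space of dimension at most one.
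\end{lem}
\begin{proof}
Two orthonormal parallel spinors can be written as $\psi$ and $\xi\cdot\psi$,
with $\xi$ a $\nabla^T$-parallel unit vector field. Since $T$ is skew, $\xi$ is
a Killing field. Bochner's formula gives $|\nabla\xi|^2=\mathrm{Ric}(\xi,\xi)=0$,
which is impossible.
\end{proof}

\subsection{The three solvmanifolds}
Let $M=N\times\R_+$ be Example (2), (4) or (6), with its Ricci-flat metric. It
has an $N$-invariant orthonormal frame $u_1,u_2,u_3,v_1,v_2,v_3,e_7=dt$ with
\[
\f=\omega\w e_7+\eta^+,\qquad \omega=\sum u_k\w v_k,\qquad
\Omega=\eta^++i\eta^-=\bigwedge_k(u_k+iv_k).
\]
In the notation of \cite{ACF}, $u=(e_1,e_2,e_5)$ and $v=(e_4,-e_3,e_6)$. For
Examples (4) and (6) we permute the index $k$ cyclically. Put
$\R^6=e_7^\perp$ and $J=e_7\times$.

A \emph{block} is an orthonormal triple $b=(X,Y;Z)$ in $\R^6$ with $Y\perp JX$
and $Z=J(X\times Y)$. The group $SU(3)$ acts transitively on blocks. Define
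\[
d_bX=X\w e_7,\qquad d_bY=Y\w e_7,\qquad d_bZ=2X\w Y-Z\w e_7,
\]
and $d_b=0$ on $\{X,Y,Z\}^\perp$. After the conformal change, the structure
equations of \cite[Section 4]{CF} say that, on the coframe,
\[
d=\rho\sum_bd_b,\qquad \rho=-\frac1{(n+2)\,t},
\]
where the sum runs over the $n$ blocks in the following table.
\[
\begin{array}{|c|l|}\hline
\text{Example}&\text{blocks}\\ \hline
(2)&(u_2,u_3;v_1),\ \ (u_3,u_1;v_2),\ \ (u_1,u_2;v_3)\\
(4)&b_1=(u_1,u_2;v_3),\ \ b_2=(v_1,v_2;-v_3),\ \ b_3=(u_1,v_2;u_3)\\
(6)&b_1,\ b_2,\ b_3,\ \ b_4=(v_1,u_2;u_3)\\ \hline
\end{array}
\]
All three metrics have holonomy $G_2$ \cite{CF}. For Example (2), $\rho$ is the
factor $-\frac15me^{-f}$ of \cite{ACF}.

\subsection{The Levi-Civita connection}
We regard spinors as elements of $\C^4$, with $i=e_7\cdot$. Thus
$x_0+y_0e_7+\sum(x_ku_k+y_kv_k)$ is written $(z_0,z)$, where $z_0=x_0+iy_0$ and
$z=x+iy\in\C^3$. The Hermitian product is $\phi^*\psi$, and $\lan\,,\ran$ is its
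real part. A vector $U\in\R^6=\C^3$ acts antilinearly:
\begin{equation}\label{eq:cliff}
U\cdot(z_0,z)\ =\ \Big(-\sum U_k\bar z_k,\ \ \bar z_0U+\bar U\times\bar z\Big).
\end{equation}
In component formulas such as this one, $\times$ is the complex bilinear vector
product of $\C^3$.

For a block $b=(X,Y;Z)$, let $C_b$ be the real span of $X,Y,Z,e_7$, and let
$\xi_b$ be the orthogonal projection of $\psi$ to $C_b$. Let $\Pi_b$ be $-1$ on
$X$ and $Y$, $+1$ on $Z$, and $0$ on their orthogonal complement.

\begin{lem}\label{lem:LC}
If the components of $\psi$ depend only on $t$, then $\nabla_{e_7}\psi=\dot\psi$
and
\[
\nabla_U\psi\ =\ \rho\sum_b i\,(\Pi_bU)\cdot\xi_b\qquad\text{for }U\in\R^6 .
\]
\end{lem}
\begin{proof}
The Koszul formula is linear in the structure functions, so it suffices to
treat the block $(u_1,u_2;v_3)$. Its contribution to $\rho^{-1}\nabla_U\psi$ is
\[
(ix_1,-y_0,y_3,-ix_2),\qquad (ix_2,-y_3,-y_0,ix_1),\qquad (-iy_3,-x_2,x_1,iy_0)
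\]
for $U=u_1,u_2,v_3$ respectively, and zero in the other directions. As
$\xi_b=(iy_0,x_1,x_2,iy_3)$, formula \eqref{eq:cliff} identifies these with
$-iu_1\cdot\xi_b$, $-iu_2\cdot\xi_b$ and $iv_3\cdot\xi_b$.
\end{proof}

\section{Reduction theorem for invariant torsion}\noindent
A form or spinor on an open subset of $M$ is \emph{invariant} if its components
are locally functions of $t$ alone. The torsion forms of \cite{ACF} are
invariant. For a block $b=(X,Y;Z)$, the operator $K_b=i\,X\cdot Y\cdot$ is a
Hermitian involution of $\C^4$. Given $\psi$, put
\begin{equation}\label{eq:H}
\chi_b=K_b\xi_b,\qquad \delta_b=\tfrac12\psi^*K_b\psi,\qquad
H=\sum_b\big(\delta_bK_b-2\chi_b\chi_b^*\big),
\end{equation}
and define $s\in\R^6$ by $\lan s,U\ran=\sum_b\lan(\Pi_bU)\cdot\xi_b,\psi\ran$.
From now on $\psi^\perp$ denotes the Hermitian complement, which equals
$\R^6\cdot\psi$.

\begin{redthm}\label{thm:red}
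On an open subset of Example $(2)$, $(4)$ or $(6)$, a unit spinor $\psi$ is a
solution with invariant torsion if and only if it is invariant and
\begin{itemize}
\item[(A)] at each point there is $\mu\in\R$ with
$H\phi\equiv\mu\phi \bmod \C\psi$ for all $\phi\in\psi^\perp$;
\item[(B)] $\dot\psi\equiv\rho\,(s\cdot\psi-H\psi)\bmod\C\psi$.
\end{itemize}
\end{redthm}
\begin{proof}
Suppose $T$ is invariant. The Lie derivative of $\psi$ along a generator of $N$
is then $\nabla^T$-parallel and orthogonal to $\psi$, so it vanishes by Lemma
\ref{lem:one}. Conversely, an invariant solution has invariant torsion by
\eqref{eq:T}. So let $\psi$ be invariant and write $\beta=\gamma+e_7\w\beta_7$,
with $\gamma\in\Lambda^2\R^6$ and $\beta_7\in\R^6$.

The isomorphism $\mathfrak{so}(6)\cong\mathfrak{su}(4)$ sends a $2$-form
$\alpha$ on $\R^6$ to the traceless Hermitian matrix $\hat\alpha=i\alpha\cdot$.
For a spinor $\chi$ put $\omega_\chi(U,U')=\lan iU\cdot\chi,U'\cdot\chi\ran$.
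Then $\hat\omega_\chi=|\chi|^2-4\chi\chi^*$. By equivariance it is enough to
check this for $\chi=1$, where $\omega_\chi=\omega$.\smallbreak

\emph{Computation of $\gamma$.} Fix a block and omit the index $b$. By Lemma
\ref{lem:LC} its contribution to $\rho^{-1}\gamma(U,U')$ is
\[
\lan i(\Pi U)\cdot\xi,\,U'\cdot\psi\ran-\lan i(\Pi U')\cdot\xi,\,U\cdot\psi\ran .
\]
Let $D=\operatorname{span}(X,Y,Z)$, so that $\R^6=D\oplus JD$. Multiplication by
$i$ or by a vector of $D$ interchanges $C$ and its real orthogonal complement,
while vectors of $JD$ preserve both. Hence $\omega_\xi$ vanishes on $D\times D$
and on $JD\times JD$.

For $U\in D$ and $U'\in JD$ the contribution is $\omega_\xi(\Pi U,U')$. This
equals $\omega_\chi(U,U')$, since $X\cdot Y$ covers the rotation that is $-1$ on
$X,Y$. On $JD\times JD$ the contribution is zero. If $U,U'$ are distinct members
of $\{X,Y,Z\}$, with $\Pi$-eigenvalues $\pi,\pi'$, it is
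$(\pi+\pi')\lan iU'\cdot U\cdot\xi,\psi-\xi\ran$. This vanishes except for the
pair $(X,Y)$, where it equals $2\lan K\xi,\psi-\xi\ran=2\delta$. Therefore
\[
\gamma=\rho\sum_b(\omega_{\chi_b}+2\delta_b\,X\w Y),\qquad
\hat\gamma=2\rho H+\rho\sum_b|\xi_b|^2 .
\]

\emph{The criterion of Lemma \ref{lem:FI}.} The restrictions to $\R^6$ of the
forms $\vartheta\hook\f_\psi$ fill the orthogonal complement of the stabiliser
$\mathfrak{su}(3)$ of $\psi$, and each determines $\vartheta$. This
$\mathfrak{su}(3)$ corresponds to the traceless Hermitian matrices that kill
$\psi$. So $\gamma$ is such a restriction exactly when (A) holds.

It then remains to impose $\beta_7=\vartheta\times_\psi e_7$, that is,
$i\beta_7\cdot\psi\equiv\vartheta\cdot\psi$ modulo $\C\psi$. From
$(\vartheta\hook\f_\psi)\cdot\psi=3\vartheta\cdot\psi$ we get
$\gamma\cdot\psi\equiv2\vartheta\cdot\psi$. The remaining condition is therefore
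$\beta_7\cdot\psi\equiv-\frac12\hat\gamma\psi\equiv-\rho H\psi$. On the other
hand,
\[
\lan\beta_7,U\ran=\lan\dot\psi,U\cdot\psi\ran-\lan\nabla_U\psi,i\psi\ran
=\lan\dot\psi,U\cdot\psi\ran-\rho\lan s,U\ran ,
\]
so $\beta_7\cdot\psi\equiv\dot\psi-\rho s\cdot\psi$. This gives (B).
\end{proof}

\section{Families of solutions}

\begin{thm}\label{thm:main}
On a connected open subset of Example $(2)$, the unit spinors that solve
$\nabla^T\psi=0$ for some invariant $3$-form $T$ are precisely the following.
\begin{itemize}
\item[a)] $\psi=\cos\theta+\sin\theta\,e_7$, where $\theta$ is locally an
arbitrary smooth function of $t$. The torsion is
\begin{align*}
T={}&-\tfrac\rho2\big[\sin\theta\cos\theta\,(\eta^+-6u_{123})
-2\sin^2\theta\,(\eta^-+3v_{123})\big]\\
&-\tfrac{\dot\theta}6\big[2\,\omega\w e_7-\cos2\theta\,\eta^+
-\sin2\theta\,\eta^-\big].
\end{align*}
\item[b)] $\psi=\frac1{\sqrt2}\sum p_k(u_k+\eps v_k)$, where $p\in S^2$ is
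constant and $\eps=\pm1$. The structure $\f_\psi$ has type
$\R\oplus\sym^2_0\R^7\oplus\R^7$.
\end{itemize}
\end{thm}
\begin{proof}
Let $\epsilon_1,\epsilon_2,\epsilon_3$ be the standard basis of $\R^3$. For the
block with $Z=v_k$, formula \eqref{eq:cliff} gives
\[
K_k(z_0,z)=i(-z_k,\ z_0\epsilon_k+\epsilon_k\times z),\qquad
\chi_k=(y_k,\ i\epsilon_k\times x-y_0\epsilon_k).
\]
The $\delta_k$ are the components of $\delta=x\times y+x_0y-y_0x$. Summing over
$k$ we find $s=2(x_0x+y_0y)-i\delta$ and
\[
H':=H+2(|x|^2+y_0^2)=
\begin{pmatrix}2(|x|^2-|y|^2+y_0^2)&q^*\\ q&2xx^t+i\,r\times\end{pmatrix},
\]
where
\[
q=2y_0y+i(\delta+2x\times y),\qquad r=\delta-4y_0x .
\]
We may replace $H$ by $H'$ in (A) and (B).\smallbreak

\emph{Condition} (A). Suppose $m=x\times y\neq0$. Then $\phi=(0,m)$ lies in
$\psi^\perp$ and $\phi^*H'\phi=0$. Hence
$H'\phi=(-3i|m|^2,\ i\,r\times m)$ is a multiple of $\psi$. As $z$ is not a
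complex multiple of a real vector, this multiple is zero, a contradiction.

Thus either $z=0$, or $z=\zeta p$ with $p$ a real unit vector and
$\zeta=\zeta_1+i\zeta_2\neq0$. Consider the second case. Here
$r=(x_0\zeta_2-5y_0\zeta_1)p$, and $H'$ has eigenvalues $\pm|r|$ on the subspace
$\{0\}\oplus(p^\perp\otimes\C)$ of $\psi^\perp$. So $r=0$, and the form $H'$
must vanish on $\psi^\perp$. For the unit vector
$\phi=(-\bar\zeta,\bar z_0p)\in\psi^\perp$ we compute
\[
\phi^*H'\phi=2(\zeta_1^2-\zeta_2^2)(|z_0|^2+|\zeta|^2).
\]
Hence $\zeta_2=\eps\zeta_1$ and $x_0=5\eps y_0$ for some $\eps=\pm1$. In other
words, $\psi$ lies in one of the real subspaces
\[
P_\eps=\big\{\big((5\eps+i)y_0,\ (1+i\eps)x\big)\ :\ y_0\in\R,\ x\in\R^3\big\}.
\]
These meet only in $0$, and the Hermitian product is real on each of
them.\smallbreak

\emph{Condition} (B). Near a point where $z\neq0$ the spinor stays in one
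$P_\eps$, so $\dot\psi\in P_\eps$. With $\phi$ as above we have
\[
q=(2\eps+4i)y_0\zeta_1\,p,\qquad s\cdot\psi=(12\eps-4i)y_0\zeta_1\,\phi,\qquad
z_0\zeta=(4\eps+6i)y_0\zeta_1,
\]
and
\[
\phi^*H'\psi=2(\zeta_1^2-y_0^2)z_0\zeta+(p^tq)z_0^2-(p^t\bar q)\zeta^2
=4iy_0\zeta_1(26y_0^2+2\zeta_1^2)=4iy_0\zeta_1 .
\]
So (B) gives $\phi^*\dot\psi=\rho(12\eps-8i)y_0\zeta_1$. The vector
$z_0\zeta\phi=(-|\zeta|^2z_0,\ |z_0|^2z)$ belongs to $P_\eps$. Therefore
\[
(z_0\zeta\phi)^*\dot\psi=-104\,i\eps\rho\,y_0^2\zeta_1^2
\]
is real, which forces $z_0=0$. We conclude that $|z|\in\{0,1\}$ everywhere, and
by connectedness either $z\equiv0$ or $z_0\equiv0$.\smallbreak

\noindent\textbf{Solution a)}. If $z\equiv0$, then $s=0$ and
$H'=2y_0^2\psi\psi^*$. Both (A) and (B) hold for every function
$z_0=e^{i\theta(t)}$. Let $A=\nabla e_7$, which is $-2\rho$ on the $u_k$ and
$\rho$ on the $v_k$. Then
\[
S=\dot\theta\,e_7\otimes e_7+\sin\theta\,e^{\theta J}A,\qquad
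\f_\psi=\omega\w e_7+\Re(e^{-2i\theta}\Omega),
\]
and \eqref{eq:T} gives the stated torsion.\smallbreak

\noindent\textbf{Solution b)}. If $z_0\equiv0$ and $\psi\in P_\eps$, then $s=0$
and $H'=\psi\psi^*$. So (A) holds, and (B) says that
$\dot\psi\in\C\psi\cap P_\eps=\R\psi$, that is, $\psi$ is constant. The group
$SO(3)$ rotating $u$ and $v$ together preserves the structure equations, so to
find the type we may take $p=\epsilon_3$. Lemma \ref{lem:LC} gives $Se_7=0$ and,
for $k=1,2$,
\[
Su_k=\rho v_k,\quad Sv_k=\tfrac\rho2(u_k-\eps v_k),\quad
Su_3=\rho(\eps u_3-v_3),\quad Sv_3=-\tfrac\rho2(u_3-\eps v_3).
\]
The trace, the traceless symmetric part and the skew part are all non-zero.
\end{proof}

\begin{NB}
The projective line of \cite{ACF} consists of the solutions a) with $\theta$
constant. Its parameters are $\lambda_{r,s}=-\sin\theta\cos\theta$ and
$\mu_{r,s}=2\sin^2\theta$. The six isolated solutions are those in b) with
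$p=\epsilon_1,\epsilon_2,\epsilon_3$, up to sign. Scaling $\theta$ deforms any
solution a) on $M$ to the parallel spinor. No solution b) can be so deformed
through solutions with invariant torsion, because $|z|$ is constant along such a
deformation.
\end{NB}

\begin{NB}
In case a) one has $\vartheta=-\rho\sin^2\theta\,dt$ and
$\tr S=\dot\theta-3\rho\sin\theta\cos\theta$. Hence $\tan\theta=c\,t^{-3/5}$
gives, for $c\neq0$, structures of type $\sym^2_0\R^7\oplus\R^7$ with exact Lee
form. They converge to the parallel structure as $c\to0$. The single structure
of this type in \cite{ACF} is the limit $c\to\infty$.
\end{NB}

\section{The other examples}\noindent
For Examples (4) and (6) it is shown in \cite{ACF} that $\Lambda^3_{11}$
contains no non-zero real torsion admitting a parallel spinor. This remains true
without the Ansatz.

\begin{thm}\label{thm:rigid}
Let $T$ be an invariant $3$-form on a connected open subset of Example $(4)$ or
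$(6)$. If a unit spinor satisfies $\nabla^T\psi=0$, then $T=0$ and $\psi=\pm1$.
\end{thm}
\begin{proof}
We only need condition (A). Split $\C^4=E\oplus F$, with coordinates $(z_0,z_3)$
on $E$ and $(z_1,z_2)$ on $F$, and let
$I_1=\big(\begin{smallmatrix}0&-i\\ i&0\end{smallmatrix}\big)$,
$I_2=\big(\begin{smallmatrix}0&1\\ 1&0\end{smallmatrix}\big)$.
By \eqref{eq:cliff} every block preserves this splitting:
\[
\begin{array}{|c|c|c|c|c|}\hline
 &K_b|_E&K_b|_F&\xi_b^E&\xi_b^F\\ \hline
b_1& I_1& I_1&(iy_0,iy_3)&(x_1,x_2)\\
b_2&-I_1& I_1&(iy_0,iy_3)&(iy_1,iy_2)\\
b_3& I_2&-I_2&(iy_0,x_3)&(x_1,iy_2)\\
b_4& I_2& I_2&(iy_0,x_3)&(iy_1,x_2)\\ \hline
\end{array}
\]
Write $\psi=\psi_E+\psi_F$, $e=|\psi_E|^2$ and $f=|\psi_F|^2=1-e$. Put
$\delta_b^E=\frac12\psi_E^*K_b\psi_E$, define $\delta_b^F$ likewise, and let
$\Delta=\sum_b\delta_b^E\delta_b^F$. The table gives
$\chi_b^*\psi_E=\delta_b^E$ and $\chi_b^*\psi_F=\delta_b^F$, so
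\begin{equation}\label{eq:Delta}
\psi_E^*H\psi_E=\psi_F^*H\psi_F=-\psi_E^*H\psi_F=2\Delta .
\end{equation}
In particular $\psi^*H\psi=0$, and (A) yields $3\mu=\tr H=-2\sum|\xi_b|^2$.

Suppose $\psi\neq\pm1$ at some point. The spaces $C_b$ span $\R^7$, so $\mu<0$
there. If $e=0$ or $f=0$, then $E$ or $F$ lies in $\psi^\perp$ and $H$ has trace
zero on it, contradicting $\mu<0$. Thus $ef\neq0$. The vector
$\phi=f\psi_E-e\psi_F\in\psi^\perp$ has $|\phi|^2=ef$, and \eqref{eq:Delta}
gives
\begin{equation}\label{eq:mu}
\mu\,ef=2\Delta .
\end{equation}

\noindent\textbf{Example (6)}. The terms of $\Delta$ coming from $b_1,b_2$
cancel, and so do those from $b_3,b_4$. This contradicts
\eqref{eq:mu}.\smallbreak

\noindent\textbf{Example (4)}. Now $\Delta=\delta_3^E\delta_3^F$, so
$|\Delta|\le ef/4$ and $|\mu|\le\frac12$. Evaluating $H$ on a unit vector of $F$
orthogonal to $\psi_F$ gives $\mu=-2\sum|\xi_b^F|^2-2\Delta/f$. Since
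$|\xi_1^F|^2+|\xi_2^F|^2=f$, equation \eqref{eq:mu} implies
\begin{equation}\label{eq:low}
|\mu|(1+e)\ \ge\ 2f .
\end{equation}
With $|\mu|\le\frac12$ this gives $e\ge\frac35$.

Next, (A) says that the $E$-component of $H\phi$ is a multiple of $\psi_E$. This
component is
\[
\sum_b\big[(f\delta_b^E-e\delta_b^F)\,\kappa_b+\delta_b^FK_b\psi_E\big],
\qquad \kappa_b=K_b\psi_E-2\chi_b^E .
\]
Here $\kappa_3=(-\bar z_3,\bar z_0)$ and $\kappa_1=-\kappa_2=i\kappa_3$. Taking
the determinant with $\psi_E$ we obtain
\[
ef\,(2i\delta_1^E+\delta_3^E)+\delta_3^F\,(z_0^2-z_3^2-e^2)=0 .
\]
Multiply the real part by $\delta_3^F$ and use $\Re(z_0^2-z_3^2)\le e$. The
result is $-\Delta\le(\delta_3^F)^2\le f^2/4$, so $|\mu|\le f/(2e)$ by
\eqref{eq:mu}. Now \eqref{eq:low} gives $e\le\frac13$, a contradiction.
\end{proof}

\section{Solutions without symmetry}\noindent
Let $M$ again be any $7$-manifold with a parallel $G_2$ form. We study the
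solutions $\psi=f+W$ with $W\w dW=0$. Where $W\neq0$ we can write
\[
\psi=\cos\theta+\sin\theta\,\nu,\qquad \sin\theta\neq0,
\]
with $\nu$ a unit vector field such that $\nu^\perp$ is integrable. The leaves
have shape operator $A=\nabla\nu|_{\nu^\perp}$ and an $SU(3)$ structure
$(J=\nu\times,\omega,\Omega)$. It is defined by $\f=\nu\w\omega+\Re\Omega$, and
$*\f=\frac12\omega^2+\Im\Omega\w\nu$. Put $A^+=\frac12(A-JAJ)$.

\begin{prop}\label{prop:local}
Such a spinor is a solution if and only if, locally,
\begin{equation}\label{eq:umb}
\nu=dt,\qquad A^+=\lambda(t)\,\mathrm{Id},
\end{equation}
and $\theta$ is a function of $t$. These conditions are sufficient also when
$\sin\theta$ has zeros.
\end{prop}
\begin{proof}
We have $\nu\cdot\psi=-\sin\theta+\cos\theta\,\nu$, and
$X\cdot\psi=e^{-\theta J}X$ for $X\perp\nu$. Hence
$S(X)=d\theta(X)\,\nu+\sin\theta\,e^{\theta J}\nabla_X\nu$. Write
$\kappa=\nabla_\nu\nu$, and $\hat\nabla$ for the gradient along the leaves. As
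$A$ is symmetric,
\[
\beta=2\sin^2\theta\,\lan JA^+\cdot,\cdot\ran
+\nu\w\big(\sin\theta\,e^{\theta J}\kappa-\hat\nabla\theta\big).
\]
Since $\f_\psi=\nu\w\omega+\Re(e^{-2i\theta}\Omega)$, the restriction of
$\vartheta\hook\f_\psi$ to $\nu^\perp$ has type $(1,1)$ only if $\vartheta$ is
proportional to $\nu$. So $\psi$ is a solution exactly when
\begin{equation}\label{eq:two}
A^+=\lambda\,\mathrm{Id}\ \text{ for some function }\lambda,\qquad
\hat\nabla\theta=\sin\theta\,e^{\theta J}\kappa .
\end{equation}
The formula for $\beta$ also proves sufficiency for arbitrary $\theta(t)$.

Assume \eqref{eq:two}. On each leaf, $\omega^2$ and $\Re\Omega$ are closed.
Cartan's formula for $\mathcal L_\nu{*\f}$ gives, on each leaf,
\begin{equation}\label{eq:dOm}
d\Im\Omega=-A_*(\tfrac12\omega^2)=-2\lambda\,\omega^2 .
\end{equation}
Thus $\lambda$ is constant on the leaves, and it remains to prove $\kappa=0$.

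Locally $\nu=d\tau/r$ with $r>0$, and then $\kappa=\hat\nabla r/r$. The second
equation in \eqref{eq:two} becomes $\hat\nabla r=J\hat\nabla(r\cot\theta)$. So
$G=r\cot\theta+ir$ is holomorphic on the leaves, that is, $dG\w\Omega=0$ there.
Differentiating and using \eqref{eq:dOm} we get $\lambda\hat\nabla r=0$. Hence
$\Div\nu=6\lambda=0$ on the open set where $\kappa\neq0$. Moreover $r$ is
harmonic on the leaves, because $*dr$ is a constant multiple of the closed form
$d(r\cot\theta)\w\omega^2$. It follows that $\Div\kappa=-2|\kappa|^2$ on $M$.
As $M$ is Ricci-flat, on that open set
\[
0=\nu(\Div\nu)=\Div\kappa-|A|^2=-2|\kappa|^2-|A|^2 .
\]
So the set is empty.
\end{proof}

\begin{NB}
A parallel $\nu$ satisfies \eqref{eq:umb}. Examples (1), (3), (5) of \cite{ACF}
have a flat factor, so they do carry solutions with $T\neq0$ outside the Ansatz.
\end{NB}

Let $\mathbb B=S^3\times\R^4$ be the spinor bundle of $S^3$ with the
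Bryant--Salamon metric, at any scale. It is complete and asymptotically conical,
with holonomy $G_2$ \cite{BS}. Let $t$ be the distance from the zero section. On
the level sets of $t$, the operator $A$ is scalar on the horizontal and on the
vertical $3$-planes, and $J$ interchanges these. So \eqref{eq:umb} holds on
$\mathbb B$.

\begin{prop}\label{prop:focal}
Let $M$ have holonomy $G_2$, and let \eqref{eq:umb} hold on an open set. If the
geodesics tangent to $\nu$ are defined for all time, then an open subset of $M$
is isometric to an open subset of $\mathbb B$.
\end{prop}
\begin{proof}
Take a small connected piece $\Sigma$ of a leaf $t=t_0$. Let $c_p$ be the normal
geodesic with $c_p(t_0)=p\in\Sigma$, and put $\Phi_t(p)=c_p(t)$.\smallbreak

\emph{Focal points.} Along $c_p$ the Jacobi equation has analytic coefficients
and $J$ is parallel. Hence $A$ extends to a meromorphic function of $t\in\R$,
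and $A^+=\lambda(t)$ persists, with the same $\lambda$ for every $p$. At a pole
$t_1$, the operator $(t-t_1)A$ tends to the orthogonal projection $P\neq0$ onto
the complement of $\operatorname{im}d\Phi_{t_1}$ in $\dot c_p^\perp$. Since
$P-JPJ$ is scalar, there are two possibilities. Either $P=\mathrm{Id}$, or $P$
has rank three and $J$ interchanges its kernel and image. Accordingly,
\begin{equation}\label{eq:res}
\text{every pole of $\lambda$ has residue $1$ or $\tfrac12$.}
\end{equation}
The Riccati equation gives $6\dot\lambda=-|A|^2\le-6\lambda^2$. As $\nu$ is not
parallel, $\lambda\not\equiv0$, so $\lambda$ has a pole. After changing $t$ to
$\pm t+\text{const}$ we may assume that $0$ is a pole, that $t_0>0$, and that
there is no pole in $(0,t_0]$.

The forms $\omega_t=\Phi_t^*(\dot c\hook\f)$ and $\eta_t=\Phi_t^*\f$ on $\Sigma$
satisfy $\dot\omega_t=2\lambda\omega_t$ and $\dot\eta_t=d\omega_t$. Thus, for a
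fixed $2$-form $\varpi$,
\begin{equation}\label{eq:flow}
\omega_t=a\,\varpi,\qquad \eta_t=\eta_0+b\,d\varpi,\qquad
\dot a=2\lambda a,\qquad b=\int_0^ta .
\end{equation}
Recall that $\eta_t=\Re\Omega_t$ determines $J_t$ and $\Im\Omega_t$ up to sign
\cite{Hi}.

If the residue at $0$ is $1$, then $\Phi_0$ is constant and $\eta_0=0$. So $J_t$
does not depend on $t$, and the induced metrics $g_t$ are proportional to one
another. Then $A=\lambda=1/t$, and $t^{-2}g_t$ equals its limit at $t=0$, which
is the round metric. This makes $M$ flat. Hence the residue is
$\frac12$.\smallbreak

\emph{The focal submanifold.} Now $\Phi_0$ has constant rank three. After
shrinking $\Sigma$, its image is a submanifold $L$, and
$p\mapsto\nu:=\dot c_p(0)$ identifies $\Sigma$ with an open subset of the unit
normal bundle of $L$. The image of $P$ is $NL\cap\nu^\perp$, and $J$ maps it to
$TL$. So $\nu\hook\f$ vanishes on $NL$ for an open set of normals $\nu$, hence
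for all. Therefore $NL$ is coassociative and $L$ is associative. In particular
\begin{equation}\label{eq:leib}
\nabla^\perp(\nu\times X)=\nabla^\perp\nu\times X+\nu\times\nabla^LX
\qquad\text{for $X$ tangent to $L$.}
\end{equation}
Choose an orthonormal frame $E_1,E_2,E_3=E_1\times E_2$ of $L$, with coframe
$h_i$ and connection forms $\gamma_{ij}$. On $\Sigma$ define
\[
\sigma_i=\lan\nabla^\perp\nu,\nu\times E_i\ran,\qquad
F_i=\lan R^\perp\nu,\nu\times E_i\ran .
\]
The $F_i$ are combinations of the forms $h_j\w h_l$. Below, $(i,j,l)$ runs over
the cyclic permutations of $(1,2,3)$. From \eqref{eq:leib} and
$(\nu\times E_i)\times E_j=-\nu\times E_l$ we get
\begin{equation}\label{eq:str}
dh_i=-\sum_m\gamma_{im}\w h_m,\qquad
d\sigma_i=-\sum_m\gamma_{im}\w\sigma_m+2\,\sigma_j\w\sigma_l+F_i .
\end{equation}
In a parallel frame along $c_p$, the Jacobi field $d\Phi_t(V)$ is
$\sum h_i(V)E_i+t\sum\sigma_i(V)\,\nu\times E_i$, up to $t$ times a vector of
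$TL$ and terms of order $t^2$. Normalising $a/t\to1$, we find
$\varpi=\sum h_i\w\sigma_i$ and $\eta_0=h_{123}$. Define a function $k$ on
$\Sigma$ by $\sum h_i\w F_i=-k\,h_{123}$. Then \eqref{eq:flow} and
\eqref{eq:str} give
\[
\eta_t=(1+kb)\,h_{123}-2b\sum h_i\w\sigma_j\w\sigma_l .
\]
So, for small $t>0$,
\[
\Omega_t=\bigwedge_i(f_1h_i+if_2\sigma_i),\qquad f_1^3=1+kb,\qquad f_1f_2^2=2b .
\]
The normalisation of an $SU(3)$ structure forces $a=f_1f_2$. Therefore
\begin{equation}\label{eq:model}
g=dt^2+f_1^2\sum h_i^2+f_2^2\sum\sigma_i^2,\qquad
\dot b^{\,6}=a^6=8b^3(1+kb).
\end{equation}
Since $a$ and $b$ depend only on $t$, the function $k$ is constant.\smallbreak

\emph{Identification of the metric.} By \eqref{eq:str},
\[
d\Im\Omega_t=-f_1^2f_2\,\varpi^2-f_2^3\sum F_i\w\sigma_j\w\sigma_l .
\]
By \eqref{eq:dOm} this is a multiple of $\varpi^2$, so $F_i=-\frac k3h_j\w h_l$.
Equivalently,
\[
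R^\perp(X,Y)\nu=-\tfrac k3\,\nu\times(X\times Y)
\]
for an open set of normals $\nu$, hence for all. Now \eqref{eq:leib} gives
$R^L(X,Y)Z=\frac{2k}3\,Z\times(X\times Y)$, so $L$ has constant curvature
$2k/3$. On the bundle of frames over $\Sigma$, the coframe $(h,\sigma,\gamma)$
thus has constant structure functions that depend only on $k$. It follows that
$k$ determines the metric \eqref{eq:model} up to local isometry. Rescaling the
metric multiplies $k$ by an arbitrary positive number.

If $k=0$, the metric is that of flat $\R^3\times\R^4$, which is excluded. If
$k<0$, then $b$ reaches $-1/k$ at a finite time $t_1$, near which
$a\sim\text{const}\cdot(t_1-t)^{1/5}$. Then $\lambda=\dot a/(2a)$ has residue
$\frac1{10}$ at $t_1$, contradicting \eqref{eq:res}. Hence $k>0$, and there is
just one local model up to scale. Since $\mathbb B$ satisfies our hypotheses, it
is that model.
\end{proof}

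\begin{thm}\label{thm:complete}
Let $M$ be complete with holonomy $G_2$. Some open subset of $M$ carries a
solution with $T\neq0$ and $W\w dW=0$ if and only if the universal cover of $M$
is $\mathbb B$. On $\mathbb B$ there is an infinite-dimensional family of global
solutions with compactly supported torsion, each of which deforms through
solutions to the parallel spinor.
\end{thm}
\begin{proof}
If $T\neq0$ then $W\not\equiv0$, so Propositions \ref{prop:local} and
\ref{prop:focal} apply. An isometry between connected open subsets of complete,
simply connected, analytic manifolds extends to a global isometry
\cite[Chapter VI, \S6]{KN}. So the universal cover is $\mathbb B$.

Conversely, let $\theta$ be any smooth function with compact support in
$(0,\infty)$. By Proposition \ref{prop:local}, the spinor
$\cos(c\theta)+\sin(c\theta)\,\partial_t$ is a smooth solution on $\mathbb B$
for every $c\in[0,1]$. Its torsion has compact support, and is non-zero unless
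$c\theta\equiv0$.
\end{proof}

The same method applies to the incomplete metrics of the previous sections.

\begin{thm}\label{thm:solv}
Let $\psi$ be a solution with $W\w dW=0$ on a connected open set, with no
assumption on $T$. On Example $(2)$, $\psi$ belongs to family {\rm a)} of Theorem
\ref{thm:main}. On Examples $(4)$ and $(6)$, $\psi=\pm1$.
\end{thm}
\begin{proof}
Let $\mathcal H$ be spanned by the vectors $X,Y$ of the blocks, and $\mathcal Z$
by the vectors $Z$. Then $\R^6=\mathcal H\oplus\mathcal Z$, and $\mathcal Z$ is
spanned by brackets of the frame fields in $\mathcal H$. The operator
$t\nabla e_7$ is diagonal, with constant eigenvalues $w_j\ge\frac15$ on
$\mathcal H$ and $w_j<0$ on $\mathcal Z$.

We claim that a unit speed geodesic whose velocity has non-zero
$\mathcal H$-component is complete. Let $c_j$ be the components of the velocity
in $\R^6$. By the Koszul formula, $c_j=\text{const}\cdot t^{-w_j}$ on
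$\mathcal Z$, the $\mathcal H$-component $c_{\mathcal H}$ solves a homogeneous
linear equation, and
\[
t\,t''=\sum_jw_jc_j^2,\qquad
\big(|c_{\mathcal H}|^2\big)'=-\frac{2t'}t\sum_{j\in\mathcal H}w_jc_j^2 .
\]
The geodesic can only be incomplete if $t\to0$ in finite time. In that case the
$\mathcal Z$-components tend to zero. Near the end, $t''>0$ at every critical
point of $t$, so $t$ is eventually decreasing. Then $t^{2/5}|c_{\mathcal H}|^2$
is eventually non-decreasing and tends to $0$. Hence $c_{\mathcal H}\equiv0$,
which proves the claim.

Work on the set where $W\neq0$. If $\nu$ had non-zero $\mathcal H$-component
somewhere, Proposition \ref{prop:focal} would identify an open subset of $M$
with one of $\mathbb B$. On $M$ the function $\phi=|R|^2$ is a constant multiple
of $t^{-4}$, so $|d\phi|^4=C\phi^5$ with $C>0$. By analyticity this identity
would hold on all of $\mathbb B$. But on $\mathbb B$ the function $\phi$ tends
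to zero at infinity, so it attains a positive maximum, where the identity fails.

Thus $\nu^\perp$ contains $\mathcal H$. Being integrable, it also contains
$\mathcal Z$, so $\nu=\pm e_7$. By Proposition \ref{prop:local}, $\psi$ is
invariant where $W\neq0$. It is locally constant on the interior of the set
$W=0$, so by continuity it is invariant everywhere. Now apply Theorems
\ref{thm:main} and \ref{thm:rigid}.
\end{proof}

Finally we return to deformations of the shape found in \cite{ACF}.

\begin{cor}\label{cor:line}
Let $M$ have holonomy $G_2$. Let $\nu$ be a unit vector field on an open subset
such that $\cos\theta+\sin\theta\,\nu$ is a solution for every constant
$\theta$. Then $M$ is not compact. If $M$ is complete and the Lee forms of these
solutions are closed, then the universal cover of $M$ is $\mathbb B$.
\end{cor}
\begin{proof}
We have $\beta=\theta\,d\nu+O(\theta^2)$. Differentiating
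$\beta=\vartheta\hook\f_\psi$ at $\theta=0$ gives $d\nu=\xi\hook\f$, where
$\xi=\partial_\theta\vartheta|_{\theta=0}$. So $\mathcal L_\xi\f=0$, and $\xi$
is a Killing field.

If the Lee forms are closed, then $\xi$ is closed, hence parallel, hence zero.
If $M$ is compact, then so is its universal cover \cite{Jo}. A local Killing
field on a simply connected analytic manifold extends globally \cite{No}, so
$\xi=0$ by Bochner's theorem. In both cases $d\nu=0$. Theorem
\ref{thm:complete}, applied with $\theta=\pi/2$, shows that the universal cover
is $\mathbb B$, which is not compact.
\end{proof}

\begin{thebibliography}{GLPS}

\bibitem[ACF]{ACF} I.~Agricola, S.~G.~Chiossi, A.~Fino, \emph{Solvmanifolds with
integrable and non-integrable $G_2$ structures}, arXiv:math/0510300.

\bibitem[ACFH]{ACFH} I.~Agricola, S.~G.~Chiossi, T.~Friedrich, J.~H\"oll,
\emph{Spinorial description of $SU(3)$- and $G_2$-manifolds}, J. Geom. Phys. 98
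(2015), 535--555.

\bibitem[AF]{AF} I.~Agricola, T.~Friedrich, \emph{On the holonomy of connections
with skew-symmetric torsion}, Math. Ann. 328 (2004), 711--748.

\bibitem[BS]{BS} R.~L.~Bryant, S.~M.~Salamon, \emph{On the construction of some
complete metrics with exceptional holonomy}, Duke Math. J. 58 (1989), 829--850.

\bibitem[CF]{CF} S.~G.~Chiossi, A.~Fino, \emph{Conformally parallel $G_2$
structures on a class of solvmanifolds}, arXiv:math/0409137.

\bibitem[CM]{CM} D.~Conti, T.~B.~Madsen, \emph{Invariant torsion and
$G_2$-metrics}, arXiv:1410.6173.

\bibitem[DK]{DK} D.~DeTurck, J.~Kazdan, \emph{Some regularity theorems in
Riemannian geometry}, Ann. Sci. \'Ecole Norm. Sup. 14 (1981), 249--260.

\bibitem[FF]{FF} A.~Fino, U.~Fowdar, \emph{Some remarks on strong
$G_2$-structures with torsion}, arXiv:2502.06066.

\bibitem[FI]{FI} T.~Friedrich, S.~Ivanov, \emph{Parallel spinors and connections
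with skew-symmetric torsion in string theory}, Asian J. Math. 6 (2002),
303--335.

\bibitem[GLPS]{GLPS} G.~W.~Gibbons, H.~L\"u, C.~N.~Pope, K.~S.~Stelle,
\emph{Supersymmetric domain walls from metrics of special holonomy}, Nuclear
Phys. B 623 (2002), 3--46.

\bibitem[Gr]{Gr} S.~Grigorian, \emph{$G_2$-structures and octonion bundles},
Adv. Math. 308 (2017), 142--207.

\bibitem[Hi]{Hi} N.~Hitchin, \emph{Stable forms and special metrics}, Contemp.
Math. 288 (2001), 70--89.

\bibitem[IK]{IK} T.~A.~Ivey, S.~Karigiannis, \emph{Cohomogeneity one solitons
for the isometric flow of $G_2$-structures}, arXiv:2402.01420.

\bibitem[Jo]{Jo} D.~D.~Joyce, \emph{Compact manifolds with special holonomy},
Oxford University Press, 2000.

\bibitem[KN]{KN} S.~Kobayashi, K.~Nomizu, \emph{Foundations of differential
geometry}, Vol.~I, Interscience, 1963.

\bibitem[No]{No} K.~Nomizu, \emph{On local and global existence of Killing
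vector fields}, Ann. of Math. 72 (1960), 105--120.

\end{thebibliography}

\end{document}
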